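\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Covariance Estimation in Polynomial Time\\ when Observations are Missing at Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the covariance matrix of a Gaussian vector when the decision to record an entry may depend on the other recorded values, through an unknown rule. In this setting the pairwise estimators are inconsistent, and even the population likelihood has spurious local maxima. Suppose that each entry is revealed with probability $p$, and that an arbitrary adaptive procedure then reveals more entries. For fixed $p$ and fixed condition number, we give a polynomial-time estimator that attains the minimax rate of independent missingness, once the sample size exceeds a polynomial in the dimension. The proof shows that the expected negative log-likelihood is, up to a small relative error, a sum of squares of constant degree. We obtain the same conclusion for every missing at random mechanism that yields a complete record with probability bounded from below.
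\end{abstract}

\section{Introduction}

Covariance matrices are often estimated from incomplete records. The non-asymptotic theory of this problem is sharp when the missing entries are chosen independently of the data. For entries observed independently with probability $p$, Lounici \cite{lounici} found the minimax rate up to a logarithm. Abdalla \cite{abdalla} then constructed an estimator, not computationally tractable, whose error with probability $1-\delta$ is of order
\begin{equation}\label{eq:rate}
\frac{\|\Sigma\|}{p}\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}},\qquad \mathbf r(\Sigma):=\frac{\tr\Sigma}{\|\Sigma\|},
\end{equation}
under the $L_4-L_2$ moment equivalence alone.

In practice, missingness seldom ignores the data. A physician orders a second test because the first was abnormal, and a patient skips a visit because the last one went well. The standard model for this is Rubin's \emph{missing at random} (MAR) assumption \cite{rubin}. The standard method is to maximize the Gaussian likelihood by the EM algorithm \cite{dlr}. This likelihood is not concave, and EM only finds a stationary point.

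We construct an estimator for Gaussian data with three properties.
\begin{itemize}
\item \textbf{Data-Dependent Missingness:} The mechanism is unknown and is not modelled. Complete records may be exponentially rare, and no pattern needs to occur twice.
\item \textbf{Optimal Rate:} The error is \eqref{eq:rate}, up to an absolute constant.
\item \textbf{Polynomial Time:} The estimator needs no initialization, and it is not affected by the local maxima of the likelihood.
\end{itemize}

Here is the model. Let $X\sim\mathcal N(0,\Sigma)$ in $\R^d$, with $\Sigma$ invertible. We observe independent copies $Y_1,\dots,Y_N$ of $Y=(S,X_S)$, where $S\subset[d]$ is random. The mechanism is MAR if
\[
\mathbb P(S=s\mid X)=\pi_s(X_s)\qquad\text{for every }s\subset[d],
\]
for some measurable functions $\pi_s$.

We call the mechanism \emph{$p$-adaptive} if it runs as follows, with a random seed $\omega$ independent of $X$. It first reveals a set $S_0=S_0(\omega)$ that contains each coordinate independently with probability $p$. It then repeatedly either stops or reveals one more coordinate of its choice. Each decision is an arbitrary measurable function of $\omega$ and of the values revealed so far. The statistician receives only the final record $(S,X_S)$, and sees neither $S_0$ nor the order of the steps.

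Such mechanisms are MAR. They are the randomized monotone mechanisms of Robins and Gill \cite{rg}, with a positivity condition added. Stopping after $S_0$ gives the model of \cite{lounici,abdalla}.

Another example is an \emph{ordered} mechanism. It visits the coordinates $1,\dots,d$ in turn, and records each with a probability that is at least $p$ and depends arbitrarily on the record so far. To see that it is $p$-adaptive, implement the coins by uniform variables $\omega_j$ and reveal $S_0=\{j:\omega_j\le p\}$ in advance. The same argument applies if the order of the visits is random or depends on the data.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge2$, $\chi\ge2$, $p\in(0,1]$ and $\delta\in(0,1)$, and set $N_0=d^{\,C\chi^2\log(\chi/p)}$. There is an estimator $\widehat\Sigma$, computable in time $N\cdot N_0$ from the sample and $p,\chi,\delta$, with the following property. Suppose that $\chi^{-1}I\preceq\Sigma\preceq I$, that the mechanism is $p$-adaptive, and that $N\ge N_0\log(e/\delta)$. Then, with probability at least $1-\delta$,
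\[
\|\widehat\Sigma-\Sigma\|\le\frac Cp\,\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}}.
\]
For ordered mechanisms the same holds with $N_0=(d\chi/p)^C$. Here $C$ is an absolute constant.
\end{theorem}

The classical positivity condition asks instead for complete records. Under it we can treat every MAR mechanism and every covariance matrix.

\begin{theorem}\label{thm:cc}
Let $d\ge2$, $\alpha\in(0,1]$ and $\delta\in(0,1)$, and set $N_0=d^{\,C\alpha^{-2}\log(2/\alpha)}$. There is an estimator $\widehat\Sigma$, computable in time $N\cdot N_0$ from the sample and $\alpha,\delta$, with the following property. Suppose that the mechanism is MAR with $\pi_{[d]}\ge\alpha$, and that $N\ge N_0\log(e/\delta)$. Then, for every invertible $\Sigma$, with probability at least $1-\delta$,
\[
\|\widehat\Sigma-\Sigma\|\le C\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{\alpha N}}.
\]
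\end{theorem}

\paragraph{Literature Review:}
The estimators of \cite{lounici,cz,abdalla} rescale the products $X_jX_k$ that happen to be observed, and so they need $S$ to be independent of $X$. Under MAR, the maximum likelihood estimator is explicit when the patterns are nested \cite{anderson}. For general patterns, the analyses of EM that we know give convergence to a stationary point \cite{wu,sb}.

Among efficient algorithms, Bhattacharyya, Daskalakis, Gouleakis and Wang \cite{bdgw} treat two specific families of rules. One is the censoring of each coordinate by its own value. The other is censoring by linear thresholds, for which they estimate the mean. The closest work is that of Verchand, Pensia, Haque and Kuditipudi \cite{vphk}, in the realizable contamination model of \cite{ma}. They keep the positivity condition of Theorem \ref{thm:cc} and drop the MAR assumption. The error then decays only logarithmically in $N$, and statistical query algorithms need about $d^{1/\rho}$ samples to reach error $\rho$. In our results the exponent of $d$ does not depend on the accuracy. We know of no earlier polynomial-time covariance estimator with a guarantee for either class of mechanisms above.

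The rate in Theorem \ref{thm:main} is already optimal for $S=S_0$, by the argument of \cite{lounici}. Indeed, the laws of $Y$ under $I$ and under $I+\Delta$ have Kullback--Leibler divergence at most $Cp^2\|\Delta\|_F^2$ when $\Delta$ has zero diagonal and $\|\Delta\|\le1/2$. Fano's inequality and a two-point comparison give the two terms of \eqref{eq:rate}. The rate in Theorem \ref{thm:cc} is that of $\alpha N$ complete records.

The results have limitations. They require a sample of polynomial size, so they say nothing when $N$ is comparable to $d$. Except for ordered mechanisms, the degree of this polynomial depends on $(\chi,p)$ or on $\alpha$, and we do not know if efficient algorithms can avoid that. Finally, the data are Gaussian, so we do not address the computational question for heavy tails raised in \cite{abdalla}. The two remarks below show that moment assumptions cannot suffice under MAR, and that the lack of concavity is a real obstacle.

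\begin{remark}[Moment equivalence is not enough]
This example is an instance of the argument of Robins and Ritov \cite{rr}. Let $X_1$ be uniform on $[-1,1]$ and always observed. Cut $[-1,1]$ into $m$ equal intervals, and give the $i$-th interval a label $\theta_i\in\{1/4,3/4\}$ by a fair coin. When $X_1$ falls in it, $X_2$ has a random sign, and $|X_2|$ equals $2$ with probability $\theta_i$ and $1$ otherwise. Independently, $X_2$ is recorded with probability $\theta_i$. Then $\Sigma_{22}\to5/2$ in probability as $m\to\infty$.

If the $N$ values of $X_1$ lie in distinct intervals, the sample has the same law as in a second model. There $X_2$ is recorded with probability $1/2$, and $|X_2|=2$ with probability $5/8$, so that $\Sigma_{22}=23/8$. Hence, for every $N$, every estimator has error at least $1/8$ with probability at least $1/3$ under one of these laws. All of them satisfy the $L_4-L_2$ equivalence with an absolute constant, and all the mechanisms are ordered with $p=1/4$.
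\end{remark}

\begin{remark}[Spurious local maxima]
Up to an additive constant and a factor of two, the expected negative log-likelihood is
\[
\cL(M)=\E\big[X_S^TM_S^{-1}X_S+\log\det M_S\big].
\]
Murray \cite{murray} gave a data set whose likelihood has two modes. Under MAR this persists with infinitely many samples. Take $d=2$, unit variances and correlation $1/2$. Reveal a random coordinate, and reveal the other one if the first has modulus at most $\eta$. Call $q$ the probability of this event. If $M$ has variances $m_1,m_2$ and correlation $c$, then, locally uniformly,
\[
\cL(M)=\frac12\sum_{i=1}^2\Big[\log m_i+\frac1{m_i}\Big]+\frac q2\sum_{i=1}^2\Big[\log\big(m_i(1-c^2)\big)+\frac{3/4+O(\eta^2)}{m_i(1-c^2)}\Big].
\]
The first sum is minimal only at $m_1=m_2=1$. There the main term of the second sum has strict minima at $c=\pm1/2$. So, for small $\eta$, the function $\cL$ is larger on the boundary of a small fixed box around $(1,1,-1/2)$ than at its centre. It therefore has a local minimum at which the correlation has the wrong sign.

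Running this rule only when $S_0$ is empty gives a $p$-adaptive mechanism. This changes $\cL$ by $O(p)$, so the local minimum survives for small $p$. In the same example, the average of $X_1X_2$ over the complete records is close to $0$ rather than $1/2$.
\end{remark}

\paragraph{Proposed Estimator:}
For an adaptive mechanism, the chain rule writes $\cL(M)-\cL(\Sigma)$ as a sum of one-dimensional Gaussian divergences, one for each revealed entry. Each of these is an integral of squares of rational functions of $M$. We cannot compute this decomposition, because the order of the steps is hidden. However, a semidefinite relaxation \cite{lasserre,parrilo} is tight as soon as such a decomposition exists. So we replace the inverse and the logarithm in the likelihood by polynomials of degree $D$, and relax the resulting problem.

The difficulty is to keep $D$ independent of $d$. A direct truncation has an error of order $de^{-cD}$, which would force $D\ge c\log d$. We centre the truncation at the current estimate $M_0$. We then show that its error is a small multiple of $\|M-\Sigma\|_F^2+\|M_0-\Sigma\|_F^2$, however the mechanism adapts. Each semidefinite program thus halves the distance to $\Sigma$. A logarithmic number of rounds gives a rough \emph{pilot} estimate, and a local method finishes the work.

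\paragraph{Organization.}
Section \ref{sec:oracle} supposes that a pilot is given and obtains the optimal rate from it. Section \ref{sec:proof} constructs a pilot for each class of mechanisms and assembles the estimator. The central result is Proposition \ref{prop:sos}.

\paragraph{Notation.}
The letters $C,c$ stand for positive absolute constants whose values may vary. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The principal submatrix of $M$ on $s$ is $M_s$. Vectors and matrices are padded with zeros when needed. A bar denotes an empirical average, and $n:=N/\log(e/\delta)$. As is customary, we ignore numerical precision and treat semidefinite programs as solvable in polynomial time.

We often use a crude form of Bernstein's inequality. Let $\|\Sigma\|\le2$, and let $F(Y)\in\R^m$ have coordinates bounded by $L(1+\|X\|^2)$. Then an average of $N'\ge\log(2m/\delta')$ copies satisfies, with probability at least $1-\delta'$,
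\begin{equation}\label{eq:bern}
\|\overline F-\E F\|_\infty\le CLd\sqrt{\log(2m/\delta')/N'}.
\end{equation}

\section{Oracle Estimator}\label{sec:oracle}

Throughout this section the mechanism is an arbitrary MAR mechanism. For $M\succ0$, let $K_M$ be $M_S^{-1}$ padded with zeros, so that $0\preceq K_M\preceq M^{-1}$. Define
\[
y_M=K_MX,\qquad U_M=y_My_M^T-K_M,\qquad \cH_M\Delta=K_M\Delta y_My_M^T+y_My_M^T\Delta K_M-K_M\Delta K_M .
\]
These are functions of $Y$ and $M$. The matrix $U_M/2$ is the score, and the operator $-\cH_M$, which acts on symmetric matrices, is the derivative of $U_M$. We drop the subscript when $M=\Sigma$, and we put $\cI=\E\cH$.

\begin{proposition}\label{prop:oracle}
There is an absolute constant $c_0>0$ with the following property. Let $\alpha\in(0,1]$ and $0\prec\Gamma\preceq\alpha^{-1/2}\Sigma$, and assume that
\begin{equation}\label{eq:info}
\langle\Delta,\cI\Delta\rangle\ge\|\Gamma^{-1/2}\Delta\Gamma^{-1/2}\|_F^2\qquad\text{for all symmetric }\Delta.
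\end{equation}
Suppose that we are given $\alpha$ and a pilot $M_0$, independent of the sample, such that
\begin{equation}\label{eq:pilot}
\|M_0^{-1/2}\Sigma M_0^{-1/2}-I\|\le c_0\alpha .
\end{equation}
If $n\ge(2d/\alpha)^C$, then in time $N(2d)^C$ we can compute $\widehat\Sigma$ such that, with probability at least $1-\delta$,
\[
\|\widehat\Sigma-\Sigma\|\le C\sqrt{\frac{\|\Gamma\|\tr\Gamma}{N}}+C\,\frac{\|\Gamma\|+\|\Sigma\|}{\sqrt n}.
\]
\end{proposition}

The estimator consists of gradient steps followed by Le Cam's one-step correction. We need two lemmas, whose proofs are postponed to the end of the section. The first collects standard identities for the score.

\begin{lemma}\label{lem:score}
We have $\E U=0$ and $\E yy^T=\E K\preceq\Sigma^{-1}$. For symmetric $\Delta$ we have $\cI\Delta=\frac12\E[\langle U,\Delta\rangle U]$. If $\sigma=\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F$, then $\langle\Delta,\cI\Delta\rangle\le\sigma^2$, and $\E|\langle U,\Delta\rangle|^k\le k!(C\sigma)^k$ for all $k\ge1$.
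\end{lemma}

The second verifies \eqref{eq:info}. It says in particular that adaptive follow-up cannot destroy information.

\begin{lemma}\label{lem:info}
For a $p$-adaptive mechanism, \eqref{eq:info} holds with $\Gamma=\Sigma+(p^{-1}-1)\diag(\Sigma)$. For a MAR mechanism with $\pi_{[d]}\ge\alpha$, it holds with $\Gamma=\alpha^{-1/2}\Sigma$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
Let $\Delta=M-\Sigma$. The identity $K_M=K-K_M\Delta K$ gives $y_M=y-K_M\Delta y$. Using it once more, we get $U_M=U-\cH\Delta+\cR_M$, where
\[
\cR_M=K_M\Delta K\Delta yy^T+yy^T\Delta K\Delta K_M+K_M\Delta yy^T\Delta K_M-K_M\Delta K\Delta K .
\]
These identities and Lemma \ref{lem:score} are invariant under the change of variables $X\mapsto M_0^{-1/2}X$, which sends $K_M$ to $M_0^{1/2}K_MM_0^{1/2}$. So in the first two parts we may assume that $M_0=I$.

Then $\Sigma$ lies in the convex set $\mathcal B=\{M:\|M-I\|\le c_0\alpha\}$, and the eigenvalues of $\cI$ lie in $[\alpha/2,2]$. For $M\in\mathcal B$ we have $\|K_M\|\le2$, and hence
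\begin{gather}
|\langle\cR_M,\Delta\rangle|\le C\|\Delta\|\big(\|\Delta y\|^2+\|\Delta\|_F^2\big),\label{eq:rem1}\\
\|\cR_M\|_F\le C(1+\|X\|^2)\|\Delta\|_F^2,\qquad \|\cH_M-\cH\|\le C(1+\|X\|^2)\|\Delta\|_F.\label{eq:rem2}
\end{gather}

\textbf{Gradient steps.}
By Lemma \ref{lem:score}, $\E\|\Delta y\|^2\le2\|\Delta\|_F^2$. Since $\|\Delta\|\le2c_0\alpha$ on $\mathcal B$, the bounds \eqref{eq:rem1} and \eqref{eq:rem2} give, for small $c_0$,
\[
\langle\E U_M,\Delta\rangle\le-\frac\alpha4\|\Delta\|_F^2,\qquad \|\E U_M\|_F\le Cd^{3/2}\|\Delta\|_F .
\]
With the step size $\lambda=c\alpha/d^3$, it follows that $\|\Delta+\lambda\E U_M\|_F\le(1-\gamma)\|\Delta\|_F$, where $\gamma=c\alpha^2/d^3$.

Split the sample into $k=\lceil\gamma^{-1}\log n\rceil$ batches and start from $I$. For each batch in turn, replace $M$ by the Frobenius projection of $M+\lambda\overline U_M$ on $\mathcal B$. The projection does not increase the distance to $\Sigma$. By \eqref{eq:bern}, with probability at least $1-\delta/4$ the last iterate $M_1$ satisfies
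\[
\|M_1-\Sigma\|_F\le\frac{\sqrt d}{n}+\frac{Cd^2}{\gamma}\sqrt{\frac{k\log(2dk)}{n}}\le n^{-1/3}.
\]

\textbf{Newton step.}
Set $\widehat\Sigma=M_1+\overline\cH_{M_1}^{\,-1}\overline U_{M_1}$, where the averages are now over the whole sample. With $\Delta=M_1-\Sigma$,
\[
\widehat\Sigma-\Sigma=\overline\cH_{M_1}^{\,-1}\big[\,\overline U+(\overline\cH_{M_1}-\overline\cH)\Delta+\overline\cR_{M_1}\big].
\]
By Bernstein's inequality, with probability at least $1-\delta/4$, the average of $\|X\|^2$ is at most $Cd$ and $\|\overline U\|_F+\|\overline\cH-\cI\|\le(2d)^Cn^{-1/2}$. Put $Z=\cI^{-1}\overline U$. Then \eqref{eq:rem2} yields
\[
\|\widehat\Sigma-\Sigma-Z\|_F\le(2d/\alpha)^Cn^{-2/3}\le n^{-1/2}.
\]
In the original coordinates this gives $\|\widehat\Sigma-\Sigma-Z\|\le2\|\Sigma\|/\sqrt n$.

\textbf{Linear term.}
For symmetric $A$, let $\|A\|_\Gamma=\|\Gamma^{1/2}A\Gamma^{1/2}\|_F$. Suppose that $\|A\|_\Gamma=1$, and let $\Delta=\cI^{-1}A$. By \eqref{eq:info},
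\[
\alpha\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F^2\le\langle\Delta,\cI\Delta\rangle=\langle A,\cI^{-1}A\rangle\le1 .
\]
By Lemma \ref{lem:score}, the variable $\zeta=\langle A,\cI^{-1}U\rangle$ is centred, $\E\zeta^2\le2$, and $\E|\zeta|^k\le k!L^k$ with $L=C\alpha^{-1/2}$. Thus $\E e^{u\zeta}\le1+u^2+2|uL|^3\le e^{2u^2}$ for $|u|\le1/(2L^3)$. Chernoff's bound gives
\begin{equation}\label{eq:subg}
\mathbb P\big(\sqrt N|\langle A,Z\rangle|>s\|A\|_\Gamma\big)\le2e^{-s^2/8}\qquad\text{for } s\le s_0:=2\sqrt N/L^3 .
\end{equation}
Let $\mathcal E$ be the event that $\sqrt N|\langle A,Z\rangle|\le s_0\|A\|_\Gamma$ for all $A$. A union bound over an orthonormal basis shows that $\mathbb P(\mathcal E^c)\le2d^2e^{-s_0^2/(8d^2)}\le\delta/4$. The matrix $Z\mathbf 1_{\mathcal E}$ satisfies \eqref{eq:subg} for all $s>0$.

Now $\|A\|_\Gamma$ is the standard deviation of $\langle A,\Gamma^{1/2}G\Gamma^{1/2}\rangle$, where $G$ has independent standard Gaussian entries. We apply Talagrand's comparison of sub-Gaussian and Gaussian processes, in its tail form \cite[Sections 8.5 and 8.6]{vershynin}, to the set $\{\pm vv^T:\|v\|\le1\}$. With probability at least $1-\delta/4$,
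\[
\sqrt N\|Z\|\mathbf 1_{\mathcal E}\le C\,\E\|\Gamma^{1/2}G\Gamma^{1/2}\|+C\|\Gamma\|\sqrt{\log(e/\delta)} .
\]
Chevet's inequality bounds the expectation by $2\sqrt{\|\Gamma\|\tr\Gamma}$, which completes the proof.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:score}]
The joint density of $(S,X)$ is $\pi_s(x_s)$ times the Gaussian density. So, given $Y$, the vector $X$ is Gaussian with mean $\Sigma y$ and covariance $\Sigma-\Sigma K\Sigma$. Hence
\begin{equation}\label{eq:cond}
U=\E[\Psi\mid Y],\qquad\text{where }\Psi=\Sigma^{-1}XX^T\Sigma^{-1}-\Sigma^{-1}.
\end{equation}
In particular $\E U=0$, which says that $\E yy^T=\E K$.

The same holds for any covariance $M$ with the same mechanism, so $\E_MU_M=0$ for all $M\succ0$. Differentiating under the integral at $M=\Sigma$ gives $-\cI\Delta+\frac12\E[\langle U,\Delta\rangle U]=0$.

Finally, $\langle\Psi,\Delta\rangle$ is a Gaussian chaos of order two with variance $2\sigma^2$. The moment bounds follow from \eqref{eq:cond} and Jensen's inequality.
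\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:info}]
We have $U=\Psi$ when $S=[d]$. So $\pi_{[d]}\ge\alpha$ implies $\E\langle U,\Delta\rangle^2\ge\alpha\E\langle\Psi,\Delta\rangle^2$, which is the second claim.

For an adaptive mechanism, \eqref{eq:cond} also holds conditionally on $\omega$. Hence $\E[U\mid\omega,X_{S_0}]=\E[\Psi\mid\omega,X_{S_0}]$. Let $K_0$ be $\Sigma_{S_0}^{-1}$ padded with zeros. Jensen's inequality gives
\[
\langle\Delta,\cI\Delta\rangle\ge\E\tr(K_0\Delta K_0\Delta).
\]
Observe that $v^TK_0v$ is the maximum of $2\langle v,w\rangle-w^T\Sigma w$ over the vectors $w$ supported on $S_0$. We use this formula twice.

First, it shows that $K_0$ increases with $S_0$. As in the proof of Harris's inequality, expose $S_0$ one coordinate at a time. The martingale differences of $K_0$ are $(\mathbf 1_{j\in S_0}-p)G_j$ with $G_j\succeq0$, and $\tr(G_j\Delta G_j\Delta)\ge0$. Therefore $\E\tr(K_0\Delta K_0\Delta)\ge\tr\big((\E K_0)\Delta(\E K_0)\Delta\big)$.

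Second, take $w=z_{S_0}/p$ with $z=\Gamma^{-1}v$. Then $\E w=z$ and $\E w^T\Sigma w=z^T\Gamma z$, so $\E K_0\succeq\Gamma^{-1}$. The claim follows because $A\mapsto\tr(A\Delta A\Delta)$ is increasing on positive semidefinite matrices.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cc}}\label{sec:proof}

By Proposition \ref{prop:oracle}, it is enough to find a pilot. We first recall the language of sum-of-squares relaxations.

Let $\cK=\{M:\chi^{-1}I\preceq M\preceq I\}$, and regard the entries of the symmetric matrix $M$ as indeterminates. Let $\pE$ be a linear functional on the polynomials of degree at most $\ell$, where $\ell$ is odd. For a symmetric matrix $F$ of polynomials, we say that $\pE$ \emph{satisfies} $F\succeq0$ if $\pE[w^TFw]\ge0$ for every vector $w$ of polynomials with $2\deg w+\deg F\le\ell$. We call $\pE$ a \emph{pseudo-expectation} of degree $\ell$ if $\pE1=1$ and it satisfies
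\[
I\succeq0,\qquad M-\chi^{-1}I\succeq0,\qquad I-M\succeq0 .
\]
Evaluation at a point of $\cK$ is an example. The pseudo-expectations are the feasible set of a semidefinite program of size $d^{C\ell}$.

For a vector or matrix $W$ of polynomials of degree less than $\ell/2$, put $\pn W^2=\pE\|W\|_F^2$. This seminorm comes from a semi-inner product, and $\pn{AWA'}\le\|A\|\,\pn W\,\|A'\|$ for constant matrices $A,A'$. A symmetric matrix $B$ with affine entries \emph{has spectrum in} $[a,b]$ if $\pE$ satisfies $B-aI\succeq0$ and $bI-B\succeq0$.

\begin{lemma}\label{lem:calc}
Let $B$ have spectrum in $[a,b]$, where $a<b$, and let $\varphi$ be a polynomial that is nonnegative on $[a,b]$. Then $\pE[w^T\varphi(B)w]\ge0$ whenever $2\deg w+\deg\varphi<\ell$.
\end{lemma}

\begin{proof}
By the Markov--Luk\'acs theorem, $\varphi$ is a sum of terms $(x-a)q(x)^2$ and $(b-x)q(x)^2$ of degree at most $\deg\varphi+1$. (In even degree, multiply the usual representation by $1=\frac{x-a}{b-a}+\frac{b-x}{b-a}$.) Apply the definition to the vectors $q(B)w$.
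\end{proof}

We use two consequences freely. If $|\varphi_1|\le|\varphi_2|$ on $[a,b]$, then $\pn{\varphi_1(B)W}\le\pn{\varphi_2(B)W}$. If $|\varphi(x)|\le\varepsilon x^2$ on $[a,b]$, then $|\pE\,v^T\varphi(B)v|\le\varepsilon\pn{Bv}^2$ for every constant vector $v$. The first one shows, by induction on the degree, that monomials of degree less than $\ell/2$ have seminorm at most $1$.

\subsection{Estimation of the Pilot: Adaptive Mechanisms}\label{sec:adaptive}

Let $\Sigma\in\cK$ and $\alpha=p^2/\chi^2$. Let $D=\lceil C_0\chi^2\log(\chi/p)\rceil$, where $C_0$ is a large absolute constant. We approximate $1/x$ and $\log x$ by
\[
R(x)=\sum_{k=0}^{D-1}(1-x)^k,\qquad \Lambda(x)=-\sum_{k=1}^{D}\frac{(1-x)^k}{k},
\]
and we write $Q(x)=1/x-R(x)=(1-x)^D/x$. Given a centre $M_0\in\cK$ and a record $Y$, put
\[
y_0=(M_0)_S^{-1}X_S,\qquad w=y_0+R(M_S)(X_S-M_Sy_0).
\]
Our substitute for $X_S^TM_S^{-1}X_S+\log\det M_S$ is the polynomial $J=J_1+J_2$, where
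\begin{equation}\label{eq:J}
J_1(M)=2\langle w,X_S\rangle-w^TM_Sw,\qquad J_2(M)=\tr\Lambda(M_S)+\tr\big[Q\big((M_0)_S\big)M_S\big].
\end{equation}

\begin{proposition}\label{prop:sos}
Let the mechanism be $p$-adaptive and let $M_0\in\cK$. Every pseudo-expectation of degree $4D+1$ satisfies
\[
\pE\,\E J(M)-\E J(\Sigma)\ \ge\ \frac{2\alpha}{5}\,\pn{M-\Sigma}^2-\frac{\alpha}{10}\,\|M_0-\Sigma\|_F^2 .
\]
\end{proposition}

In this subsection, $\varepsilon$ denotes a quantity of the form $(\chi D)^Ce^{-D/\chi^2}$, where $C$ may change from line to line. It does not depend on $d$. Every polynomial to which we apply $\pE$ has degree at most $2D+2$, so the restrictions on the degree always hold. We set $\cJ=[\chi^{-1}-1,\chi-1]$ and $\rho=1-\chi^{-2}$, and
\[
h_*(x)=\frac{x}{1+x},\qquad f_*(x)=\frac{x^2}{1+x},\qquad g_*(x)=x-\log(1+x).
\]
We write $f\approx f_*$ if $f$ is a polynomial of degree at most $2D+1$ and $|f(x)-f_*(x)|\le\varepsilon x^2$ on $\cJ$, and likewise for $g_*$. Finally, let
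\begin{equation}\label{eq:h}
h_k(x)=\frac x\chi\Big(1-\frac{1+x}{\chi}\Big)^{k-1},\qquad h(x)=\sum_{k=1}^Dh_k(x)=h_*(x)\Big[1-\Big(1-\frac{1+x}\chi\Big)^D\Big].
\end{equation}
On $\cJ$ we have $|h_k(x)|\le\rho^{k-1}|x|$ and $|h(x)-h_*(x)|\le\varepsilon|x|$.

The next lemma accounts for one revealed entry. Its error involves only one column of $B$, so that the errors of all the steps add up to a squared Frobenius norm. We prove it at the end of the subsection.

\begin{lemma}\label{lem:step}
There is a polynomial $g\approx g_*$, depending only on $\chi$ and $D$, with the following property. Let $B$ be a $t\times t$ matrix with spectrum in $\cJ$, let $B'$ be its leading $(t-1)\times(t-1)$ block, and let $f\approx f_*$. Then
\[
\pE\big[e_t^Tf(B)e_t-\tr g(B)+\tr g(B')\big]\ge-\varepsilon\pn{Be_t}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:sos}]
Write $\Delta=M-\Sigma$, $H=\Sigma-M_0$ and $\mathsf e=\pn\Delta^2+\|H\|_F^2$.

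\textbf{Innovations.}
List the coordinates in the order $j_1,\dots,j_T$ in which they are revealed. The first $T_0$ of them form $S_0$. Let $\mathcal F_t$ be generated by $\omega$ and the first $\min(t,T)$ revealed values. The event $\{t\le T\}$ and the index $j_t$ are $\mathcal F_{t-1}$-measurable.

Apply the Gram--Schmidt process to $e_{j_1},\dots,e_{j_T}$ in the inner product defined by $\Sigma$. This gives vectors $v_1,\dots,v_T$, and $v_t$ is $\mathcal F_{t-1}$-measurable. On $\{t\le T\}$, the variable $\xi_t=\langle v_t,X\rangle$ is standard Gaussian given $\mathcal F_{t-1}$. Let $V_t=(v_1,\dots,v_t)$ and $V=V_T$. Then
\[
V_t^T\Sigma V_t=I,\qquad I\preceq V_t^TV_t\preceq\chi I,\qquad K=VV^T,\qquad y=\sum_{t\le T}\xi_tv_t .
\]
Put $B_t=V_t^T\Delta V_t$ and $B=B_T$. Since $I+B_t=V_t^TMV_t$, each $B_t$ has spectrum in $\cJ$. It is the leading block of $B$, and $\pn B\le\chi\pn\Delta$.

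\textbf{Quadratic part.}
We first bound the residual $r=X_S-M_Sw=(I-M_S)^D(X_S-M_Sy_0)$. Since $X_S=\Sigma_Sy$, we have $y_0=y+(M_0)_S^{-1}H_Sy$, and therefore
\[
X_S-M_Sy_0=-\Delta_Sy-M_S(M_0)_S^{-1}H_Sy .
\]
So $\pn r\le(1-\chi^{-1})^D(\pn{\Delta y}+\chi\|Hy\|)$. By Lemma \ref{lem:score}, $\E yy^T\preceq\chi I$ for every mechanism. It follows that $\E\pn r^2\le\varepsilon\mathsf e$.

For any vector $m$ of polynomials supported on $S$,
\[
2\langle m,X\rangle-m^TMm=J_1(M)+2\langle m-w,r\rangle-(m-w)^TM(m-w).
\]
Using $M\succeq\chi^{-1}I$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:dual}
\pE J_1(M)\ge\pE\big[2\langle m,X\rangle-m^TMm\big]-\chi\pn r^2 .
\end{equation}
We choose $m$ to be a martingale. With $t'=\max(t,T_0)$, let
\[
m=\sum_{t\le T}\xi_tu_t,\qquad u_t=V_{t'}\big(I-h(B_{t'})\big)e_t .
\]
The coefficients of $u_t$ are bounded. They are $\mathcal F_{t-1}$-measurable, because $V_{T_0}$ depends only on $\omega$. Moreover $\langle m,X\rangle=\langle m,\Sigma y\rangle$, since $m$ is supported on $S$. Orthogonality of martingale increments gives the following identity of polynomials in $M$:
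\[
\E\big[2\langle m,X\rangle-m^TMm\big]=\E\sum_{t\le T}\big[2u_t^T\Sigma v_t-u_t^TMu_t\big]=\E\Big[T-\tr B+\sum_{t\le T}e_t^Tf(B_{t'})e_t\Big].
\]
Here $f$ is defined by $2(1-h)-(1+x)(1-h)^2=1-x+f$. That is, $f=f_*-(1+x)(h-h_*)^2$, and so $f\approx f_*$.

At the true parameter, $J_1(\Sigma)\le X^TKX=\sum_{t\le T}\xi_t^2$, which has expectation $\E T$. Together with \eqref{eq:dual}, this proves
\begin{equation}\label{eq:J1}
\pE\,\E J_1(M)-\E J_1(\Sigma)\ge\E\,\pE\Big[-\tr B+\tr f(B_{T_0})+\sum_{T_0<t\le T}e_t^Tf(B_t)e_t\Big]-\varepsilon\mathsf e .
\end{equation}

\textbf{Logarithmic part.}
We claim that, for every realization of the mechanism,
\begin{equation}\label{eq:J2}
\pE J_2(M)-J_2(\Sigma)\ge\pE\big[\tr B-\tr g(B)\big]-\varepsilon\mathsf e ,
\end{equation}
with $g$ from Lemma \ref{lem:step}. Restrict all matrices to $S$ and drop the subscript. Then $V$ is square, with $\|V\|\le\sqrt\chi$ and $\|V^{-1}\|\le1$. For $\tau\in[0,1]$, the matrix $M_\tau=\Sigma+\tau\Delta$ has spectrum in $[\chi^{-1},1]$. (The symbol $M_0$ still denotes the centre.) Since $\Lambda'=R$,
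\[
J_2(M)-J_2(\Sigma)=\int_0^1\tr(\Delta G_\tau)\,d\tau+\tr\big[(Q(M_0)-Q(\Sigma))\Delta\big],\qquad G_\tau:=R(M_\tau)+Q(\Sigma).
\]
The series $Q(x)=\sum_{k\ge D}(1-x)^k$ shows that $\|Q(M_0)-Q(\Sigma)\|_F\le\varepsilon\|H\|_F$. So the last trace has pseudo-expectation at least $-\varepsilon\mathsf e$.

We compare $G_\tau$ with a second approximate inverse of $M_\tau$, namely $G_\tau'=V(I-h(\tau B))V^T$. Direct computations give
\begin{align*}
M_\tau G_\tau-I&=\tau\sum_{k=0}^{D-1}(I-M_\tau)^k\Delta(I-\Sigma)^{D-1-k}+\tau\Delta Q(\Sigma),\\
M_\tau G'_\tau-I&=(V^T)^{-1}\,\tau B\Big(I-\frac{I+\tau B}{\chi}\Big)^DV^T .
\end{align*}
By Lemma \ref{lem:calc}, both have seminorm at most $\varepsilon\pn\Delta$. Hence
\[
\pn{G_\tau-G'_\tau}\le\chi\pn{M_\tau(G_\tau-G'_\tau)}\le\varepsilon\pn\Delta ,
\]
and we may replace $G_\tau$ by $G'_\tau$ at a cost of $\varepsilon\mathsf e$. Now $\tr(\Delta G'_\tau)=\tr B-\tr[Bh(\tau B)]$. The polynomial $\int_0^1xh(\tau x)\,d\tau$ is within $\varepsilon x^2$ of $\int_0^1xh_*(\tau x)\,d\tau=g_*(x)$ on $\cJ$. Replacing it by $g$ costs $\varepsilon\pn B^2$, and \eqref{eq:J2} follows.

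\textbf{Conclusion.}
Add \eqref{eq:J1} to the expectation of \eqref{eq:J2}. The terms $\tr B$ cancel. Writing $\tr g(B)$ as a telescoping sum, we find that $\pE\,\E J(M)-\E J(\Sigma)+\varepsilon\mathsf e$ is at least
\[
\E\,\pE\tr(f-g)(B_{T_0})+\E\sum_{T_0<t\le T}\pE\big[e_t^Tf(B_t)e_t-\tr g(B_t)+\tr g(B_{t-1})\big].
\]
We have $\sum_t\pn{B_te_t}^2\le\pn B^2$. So the second term is at least $-\varepsilon\mathsf e$, by Lemma \ref{lem:step}.

For the first term, note that on $\cJ$
\[
f_*(x)-g_*(x)=\int_0^x\frac{s\,ds}{(1+s)^2}\ge\frac{x^2}{2\chi^2}.
\]
The rows of $V_{T_0}$ indexed by $S_0$ form a square matrix whose singular values are at least $1$, and its other rows vanish. Therefore $\E\pn{B_{T_0}}^2\ge\E\pn{\Delta_{S_0}}^2\ge p^2\pn\Delta^2$. Altogether,
\begin{equation}\label{eq:gap}
\pE\,\E J(M)-\E J(\Sigma)\ge\frac\alpha2\pn\Delta^2-\varepsilon\mathsf e .
\end{equation}
Since $\chi/p\ge2$, a large enough $C_0$ makes $\varepsilon\le\alpha/10$.
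\end{proof}

We now turn Proposition \ref{prop:sos} into an algorithm.

\begin{lemma}\label{lem:pilot1}
Let the mechanism be $p$-adaptive, and let $\Sigma\in\cK$ and $n\ge d^{CD}$. In time $Nd^{CD}$ we can compute a matrix that satisfies \eqref{eq:pilot} with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Split the sample into $k=\lceil C\log(d\chi/p)\rceil$ batches and start from $M_0=I$. In each round, form $\overline J$ from a new batch and find a pseudo-expectation of degree $4D+1$ that minimizes $\pE\,\overline J$. The next centre is $M_1=\pE M$, which lies in $\cK$.

The polynomial $J$ has at most $d^{CD}$ coefficients, each bounded by $d^{CD}(1+\|X\|^2)$. Each of its monomials is a product of two monomials of seminorm at most $1$. Let $\eta=c\alpha^3/\chi^2$. By \eqref{eq:bern}, with probability at least $1-\delta$, we have $|\pE\,\overline J-\pE\,\E J|\le\eta$ in every round and for every pseudo-expectation.

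Evaluation at $\Sigma$ is feasible, so the minimizer satisfies $\pE\,\E J(M)-\E J(\Sigma)\le2\eta$. Proposition \ref{prop:sos} gives
\[
\|M_1-\Sigma\|_F^2\le\pn{M-\Sigma}^2\le\frac14\|M_0-\Sigma\|_F^2+\frac{5\eta}{\alpha}.
\]
After $k$ rounds the squared distance to $\Sigma$ is at most $4^{-k}d+7\eta/\alpha\le(c_0\alpha/\chi)^2$. Since the centre lies in $\cK$, this implies \eqref{eq:pilot}.
\end{proof}

\begin{remark}
The large exponent is needed only for the computation. Taking a point evaluation in \eqref{eq:gap} and letting $D\to\infty$ gives $\cL(M)-\cL(\Sigma)\ge\frac\alpha2\|M-\Sigma\|_F^2$ on $\cK$. By \eqref{eq:bern}, maximizing the likelihood over a net of $\cK$ of size $(d\chi/p)^{Cd^2}$ then yields a pilot as soon as $n\ge(d\chi/p)^C$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $A$ be a real symmetric $t\times t$ matrix with $\|A\|<1$, and let $A'$ be its leading block. Write $A_{(u)}=E_uAE_u$, where $E_u$ is diagonal with entries $1,\dots,1,\sqrt u$. We claim that
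\begin{equation}\label{eq:identity}
e_t^Tf_*(A)e_t-\tr g_*(A)+\tr g_*(A')=\int_0^1\big(e_t^Th_*(A_{(u)})e_t\big)^2\,\frac{du}{u}.
\end{equation}
Indeed, the Schur complement of $I+A'$ in $I+A_{(u)}$ is $1+u\theta$, where $\theta$ does not depend on $u$. So $e_t^Th_*(A_{(u)})e_t=u\theta/(1+u\theta)$ and $\det(I+A)=(1+\theta)\det(I+A')$. Since $f_*(x)=x-1+1/(1+x)$, both sides of \eqref{eq:identity} equal $\log(1+\theta)+1/(1+\theta)-1$.

We now expand \eqref{eq:identity} in a series that converges on all of $\cJ$. Let
\[
\tau(z)=\frac{z}{\chi-(\chi-1)z}.
\]
Then $\tau(1)=1$, and the coefficient of $z^k$ in $\tau$ lies in $[0,\rho^{k-1}]$. With $h_k$ from \eqref{eq:h}, we have $h_*(\tau(z)x)=\sum_{k\ge1}h_k(x)z^k$. Define polynomials $f_k,g_k$ of degree at most $k$ by
\[
f_*(\tau(z)x)=\sum_{k\ge2}f_k(x)z^k,\qquad g_*(\tau(z)x)=\sum_{k\ge2}g_k(x)z^k .
\]
We have $f_*(\tau x)=\tau x\,h_*(\tau x)$ and $\partial_zg_*(\tau x)=\tau'x\,h_*(\tau x)$. Multiplying the series shows that $|f_k(x)|$ and $|g_k(x)|$ are at most $k\rho^{k-2}x^2$ on $\cJ$. Hence $\tilde f=\sum_{k\le D}f_k\approx f_*$ and $g=\sum_{k\le D}g_k\approx g_*$.

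Substitute $A=\tau(z)B$ in \eqref{eq:identity}, with $z$ small, and add up the coefficients of $z^2,\dots,z^D$. With $\beta_a=e_t^Th_a(B_{(u)})e_t$, we get the polynomial identity
\[
e_t^T\tilde f(B)e_t-\tr g(B)+\tr g(B')=\int_0^1\Bigg[\Big(\sum_{a\le D}\beta_a\Big)^2-\sum_{\substack{a,b\le D\\ a+b>D}}\beta_a\beta_b\Bigg]\frac{du}{u}.
\]
The matrix $B_{(u)}$ has spectrum in $\cJ$, because $\|E_u\|\le1$ and $0\in\cJ$. Therefore
\[
\pn{\beta_a}\le\rho^{a-1}\pn{B_{(u)}e_t}\le\rho^{a-1}\sqrt u\,\pn{Be_t}.
\]
So the pseudo-expectation of the integral is at least $-D^2\rho^{D-1}\pn{Be_t}^2$. Replacing $\tilde f$ by $f$ costs at most $\varepsilon\pn{Be_t}^2$.
\end{proof}

\subsection{Estimation of the Pilot: Ordered Mechanisms}

For ordered mechanisms no relaxation is needed. We add one coordinate at a time by regression. Each regression may multiply the error by a polynomial factor, so we reset the error with Proposition \ref{prop:oracle} after every step. Again $\alpha=p^2/\chi^2$.

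\begin{lemma}\label{lem:pilot2}
For ordered mechanisms, Lemma \ref{lem:pilot1} holds with $(d\chi/p)^C$ in place of $d^{CD}$.
\end{lemma}

\begin{proof}
Split the sample into $2d$ batches, and allow a failure probability $\delta/(2d)$ for each. Put $n'=\lfloor N/(2d)\rfloor/\log(2ed/\delta)$. The mechanism restricted to $[k]$ is again ordered, and $\Sigma_{[k]}$ has its eigenvalues in $[\chi^{-1},1]$. By Lemma \ref{lem:info} and Proposition \ref{prop:oracle}, one batch turns any pilot for $\Sigma_{[k]}$ into an estimate with error at most $\eta:=Cp^{-1}\sqrt{d/n'}$.

It therefore suffices to turn an estimate $M$ of $\Sigma_{[k-1]}$ with error $\eta$ into a pilot for $\Sigma_{[k]}$. Let $K,y,U$ refer to the first $k-1$ coordinates. Let $\iota=\mathbf 1_{k\in S}$ and $\beta=(\Sigma_{jk})_{j<k}$. Given $\iota$ and the earlier record, $X_k$ is Gaussian with mean $\langle\beta,y\rangle$ and variance $\Sigma_{kk}-\beta^TK\beta$. Hence
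\[
\beta=\big(\E[\iota yy^T]\big)^{-1}\E[\iota X_ky],\qquad \Sigma_{kk}=\frac{\E[\iota X_k^2]-\beta^T\E[\iota U]\beta}{\E\iota}.
\]
For $k=1$ the terms with $\beta$ are absent. Here $\E\iota\ge p$ and $\E[\iota yy^T]\succeq p\,\E K\succeq p^2I$.

In these formulas, replace $y,U$ by $y_M,U_M$ and the expectations by averages over a new batch. By \eqref{eq:bern} and the bound $\|K_M-K\|\le2\chi^2\eta$, the resulting estimate of $\Sigma_{[k]}$ has error at most $(d\chi/p)^C\eta$. If $n$ exceeds a large enough power of $d\chi/p$, this is at most $c_0\alpha/(2\chi)$, which implies \eqref{eq:pilot}.
\end{proof}

\subsection{Estimation of the Pilot: Complete Records}

If $\pi_{[d]}\ge\alpha$, the density of the complete records lies between $\alpha$ times the Gaussian density and the Gaussian density itself. Their high moments then determine $\Sigma$ approximately. This idea, and its implementation by sums of squares, are taken from the work on realizable contamination \cite{ma,vphk}. We include a proof of the version that we need.

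\begin{lemma}\label{lem:pilot3}
Under the assumptions of Theorem \ref{thm:cc}, in time $N\cdot N_0$ we can compute a matrix that satisfies \eqref{eq:pilot} with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $\iota=\mathbf 1_{S=[d]}$, and let $A$ be the average of $\iota XX^T$ over half of the sample. By \eqref{eq:bern}, applied to $\Sigma^{-1/2}X$, we have $\frac\alpha2\Sigma\preceq A\preceq2\Sigma$ with probability at least $1-\delta/2$. We use only complete records, so we may replace $X$ by $\sqrt{\alpha/2}\,A^{-1/2}X$. Then $\Sigma\in\cK$ with $\chi=4/\alpha$.

Let $k=\lceil C\alpha^{-1}\log(2/\alpha)\rceil$, $j=\lceil2\chi k\rceil$ and $\gamma=\alpha\chi^{-k}/4$. Let $F(M)$ be the second moment matrix of $X^{\otimes k}$ under $\mathcal N(0,M)$. Its entries are polynomials of degree $k$ in $M$. The matrix $F_\iota=\E[\iota X^{\otimes k}(X^{\otimes k})^T]$ satisfies
\[
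\alpha F(\Sigma)\preceq F_\iota\preceq F(\Sigma).
\]
Each entry of $F_\iota$ is the mean of a variable with variance at most $(4k)^{2k}$. Estimate these entries by medians of means on the other half of the sample. Since $n\ge(k\chi d)^{Ck}$, this gives a symmetric $\widehat F$ with $\|\widehat F-F_\iota\|\le\gamma$, with probability at least $1-\delta/2$.

Find a pseudo-expectation of degree $2j+2k+1$ that satisfies
\[
\alpha F(M)-\gamma I\preceq\widehat F\preceq F(M)+\gamma I .
\]
Evaluation at $\Sigma$ is feasible. We output $M_0=\pE M$.

Fix a unit vector $v$. Let $a=v^TMv$, which has spectrum in $[0,1]$, and put
\[
b=(\alpha/2)^{1/k}v^T\Sigma v,\qquad b_+=(2/\alpha)^{1/k}v^T\Sigma v .
\]
The quadratic form of $F(M)$ at $v^{\otimes k}$ is $(2k-1)!!\,a^k$. So $\pE$ satisfies $b_+^k-a^k\ge0$ and $a^k-b^k\ge0$. The tangent inequality $a^k\ge b_+^k+kb_+^{k-1}(a-b_+)$ and Lemma \ref{lem:calc} give $\pE a\le b_+$.

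For the lower bound, consider
\[
\varphi(x)=\frac{x^k-b^k}{x-b},\qquad \sigma(x)=\frac1{\varphi(b)}\Big(\frac{2-x}{2-b}\Big)^{2j}.
\]
On $[0,1]$ we have $\varphi'/\varphi\le k/b\le j$ and $\sigma'/\sigma\le-j$. So $\varphi\sigma$ is nonincreasing, and it equals $1$ at $b$. Hence $x-b\ge\sigma(x)(x^k-b^k)$ on $[0,1]$. Since $\sigma$ is a square, we get $\pE a\ge b$.

Thus $(\alpha/2)^{1/k}\Sigma\preceq M_0\preceq(2/\alpha)^{1/k}\Sigma$, and \eqref{eq:pilot} follows from the choice of $k$.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{thm:main} and \ref{thm:cc}}

The estimator is assembled as follows.
\begin{framed}
\begin{enumerate}
\item Divide the sample into two halves.
\item From the first half, compute a pilot. Use Lemma \ref{lem:pilot1} for adaptive mechanisms, Lemma \ref{lem:pilot2} for ordered mechanisms, and Lemma \ref{lem:pilot3} in the setting of Theorem \ref{thm:cc}.
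\item On the second half, run the gradient steps and the Newton step of Proposition \ref{prop:oracle} from this pilot.
\end{enumerate}
\end{framed}
If a program is infeasible or a required inverse does not exist, the estimator returns $0$. This happens only on the failure events counted above.

\begin{proof}
Run steps 2 and 3 with failure probability $\delta/2$ each.

For Theorem \ref{thm:main}, take $\Gamma=\Sigma+(p^{-1}-1)\diag(\Sigma)$ from Lemma \ref{lem:info}. It satisfies
\[
\tr\Gamma=\frac{\tr\Sigma}{p},\qquad \|\Gamma\|\le\frac{\|\Sigma\|}{p},\qquad \Gamma\preceq\frac\chi p\,\Sigma .
\]
So Proposition \ref{prop:oracle} applies with $\alpha=p^2/\chi^2$. Both values of $N_0$ exceed $(2d/\alpha)^C$ when their constants are large enough. With probability at least $1-\delta$,
\[
\|\widehat\Sigma-\Sigma\|\le\frac Cp\,\|\Sigma\|\Bigg(\sqrt{\frac{\mathbf r(\Sigma)}{N}}+\sqrt{\frac{\log(e/\delta)}{N}}\Bigg).
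\]
This is the stated bound, because $\mathbf r(\Sigma)\ge1$.

For Theorem \ref{thm:cc}, take $\Gamma=\alpha^{-1/2}\Sigma$. The same argument gives the last display with $\sqrt\alpha$ in place of $p$. In each case the running time is the sum of the times in the relevant lemma and in Proposition \ref{prop:oracle}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{abdalla} P. Abdalla. Covariance estimation under missing observations and $L_4-L_2$ moment equivalence. \emph{Electron. J. Stat.} 18, 2024. arXiv:2305.12981.
\bibitem{anderson} T. W. Anderson. Maximum likelihood estimates for a multivariate normal distribution when some observations are missing. \emph{J. Amer. Statist. Assoc.} 52, 1957.
\bibitem{bdgw} A. Bhattacharyya, C. Daskalakis, T. Gouleakis and Y. Wang. Learning high-dimensional Gaussians from censored data. arXiv:2504.19446, 2025.
\bibitem{cz} T. T. Cai and A. Zhang. Minimax rate-optimal estimation of high-dimensional covariance matrices with incomplete data. \emph{J. Multivariate Anal.} 150, 2016.
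\bibitem{dlr} A. P. Dempster, N. M. Laird and D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. Roy. Statist. Soc. B} 39, 1977.
\bibitem{lasserre} J. B. Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.} 11, 2001.
\bibitem{lounici} K. Lounici. High-dimensional covariance matrix estimation with missing observations. \emph{Bernoulli} 20, 2014.
\bibitem{ma} T. Ma, K. A. Verchand, T. B. Berrett, T. Wang and R. J. Samworth. Estimation beyond missing (completely) at random. Preprint, 2024.
\bibitem{murray} G. D. Murray. Contribution to the discussion of \cite{dlr}. \emph{J. Roy. Statist. Soc. B} 39, 1977.
\bibitem{parrilo} P. A. Parrilo. Semidefinite programming relaxations for semialgebraic problems. \emph{Math. Program.} 96, 2003.
\bibitem{rg} J. M. Robins and R. D. Gill. Non-response models for the analysis of non-monotone ignorable missing data. \emph{Stat. Med.} 16, 1997.
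\bibitem{rr} J. M. Robins and Y. Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16, 1997.
\bibitem{rubin} D. B. Rubin. Inference and missing data. \emph{Biometrika} 63, 1976.
\bibitem{sb} N. St\"adler and P. B\"uhlmann. Missing values: sparse inverse covariance estimation and an extension to sparse regression. \emph{Stat. Comput.} 22, 2012.
\bibitem{vphk} K. A. Verchand, A. Pensia, S. Haque and R. Kuditipudi. High-dimensional estimation with missing data: statistical and computational limits. arXiv:2603.16712, 2026.
\bibitem{vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{wu} C. F. J. Wu. On the convergence properties of the EM algorithm. \emph{Ann. Statist.} 11, 1983.
\end{thebibliography}

\end{document}
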